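\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}
\newcommand{\eps}{\varepsilon}
\newcommand{\parent}{\mathrm{parent}}

\begin{document}
\title{External Memory Orthogonal Range Reporting at the Cost of a B-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic comparison-based data structure for two-dimensional orthogonal range reporting that uses optimal space, answers queries in $O(\log_B N+K/B)$ I/Os, and supports updates in $O(\log_B N)$ amortized I/Os for every block size $B$. For integer coordinates of $O(\log N)$ bits we reduce the update cost to $O(\log_B N/B^{1/2-\eps})$, with an amortized query bound.
\end{abstract}

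\section{Introduction}
Two-dimensional orthogonal range reporting asks us to maintain a set of $N$ points so that the $K$ points inside a query rectangle $Q=[a,b]\times[c,d]$ can be listed. We study this problem in the external memory model~\cite{AV88}, where one I/O transfers a block of $B$ words. In one dimension a B-tree answers queries in $O(\log_B N+K/B)$ I/Os and is updated in $O(\log_B N)$ I/Os. We ask whether the same costs are possible in the plane.

Following earlier work in~\cite{RS94,SR95}, Arge, Samoladas, and Vitter~\cite{ASV99} matched the query cost of a B-tree with $O((N/B)\log N/\log\log_B N)$ blocks, and showed that this space is optimal. Their updates take $O(\log_B N\log N/\log\log_B N)$ I/Os. Nekrich~\cite{N11} reduced the update cost to $O(\log_B^2N)$. With $O((N/B)\log N)$ blocks he also obtained $O(\log_B^{1+\eps}N)$ randomized I/Os for integer coordinates, and $O(\log_B N(\log\log_B N)^2)$ I/Os with slower queries; see Table~\ref{tbl:results}. To our knowledge these are still the best bounds that hold for all $B$. Small blocks are the hard case: for $B=\Omega(\log^4N)$, the same paper gives $O(1)$ amortized updates.

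More is known in related settings. For three-sided queries, Brodal~\cite{B16} achieved linear space, optimal amortized query cost, and $O(\log_B N/B^{1-\eps})$ amortized updates. On the word RAM, Mortensen~\cite{M06} and then Chan and Tsakalidis~\cite{CT18} obtained sublogarithmic updates for general queries; the latter bound is $O(\log^{2/3+o(1)}N)$. These RAM structures retrieve points one at a time, so on disk they spend $K$ I/Os on the output instead of $K/B$.

\medskip
{\bf Our Results.}
Theorem~\ref{thm:main} gives $O(\log_B N+K/B)$ worst-case query cost, $O(\log_B N)$ amortized update cost, and optimal space, for every $B\ge2$. The structure is deterministic and only compares coordinates. It improves on each of the three theorems of~\cite{N11}. In the comparison model with $O(B)$ words of memory, its update cost is optimal if an update must tell whether the point was present, since such an update performs a search.

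Without that requirement, one-dimensional structures reach $O(\log_B N/B^{1-\eps})$ I/Os per update~\cite{BF03}. Here and below $\eps\le 1/2$ is an arbitrarily small positive constant. Theorem~\ref{thm:int} goes part of the way to this bound. For integer coordinates of $O(\log N)$ bits, it gives $O(\log_B N/B^{1/2-\eps})$ I/Os per update and optimal amortized query cost. We do not obtain the exponent $1-\eps$ for all $B$, and we do not obtain worst-case update bounds.

\begin{table}[tbp]
\centering
\resizebox{.98\textwidth}{!}{
\begin{tabular}{|c|c|c|c|c|}
\hline
Source & Query Cost & Update Cost & Space Usage & Restriction\\ \hline
\cite{ASV99} & optimal & $O(\log_B N\log N/\log\log_B N)$ & optimal & \\
\cite{N11} & optimal & $O(\log_B^2N)$ & optimal & \\
\cite{N11} & $O(\log_B N(\log\log_B N)^2+\frac KB)$ & $O(\log_B N(\log\log_B N)^2)$ & $O(\frac NB\log N)$ & \\
\cite{N11} & optimal & $O(\log_B^{1+\eps}N)\,\dagger$ & $O(\frac NB\log N)$ & integers\\
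\cite{N11} & optimal & $O(1)$ & optimal & $B=\Omega(\log^4N)$\\ \hline
* & optimal & $O(\log_B N)$ & optimal & \\
* & optimal $\ddagger$ & $O(\log_B N/B^{1/2-\eps})$ & optimal & short integers, $B=O(\log^2N)$\\
* & optimal $\ddagger$ & $O(\log_B N/B^{1/2-\eps})$ & $O(\frac NB\log N)$ & short integers\\ \hline
\end{tabular}}
\caption{Dynamic range reporting in the plane. Rows with an asterisk are proved here. ``Optimal'' stands for $O(\log_B N+K/B)$ I/Os and for $O((N/B)\log N/\log\log_B N)$ blocks. Short integers have $O(\log N)$ bits. Update costs are amortized; $\dagger$ marks a randomized bound and $\ddagger$ an amortized query bound.}
\label{tbl:results}
\end{table}

\medskip
{\bf Overview.}
We start from a range tree of large degree and height $H$, and cut each node into horizontal rows of few points. The division into small sets and a sparse structure that connects them follows~\cite{M06,CT18}. A query cannot inspect every row that it crosses, because most rows may contribute nothing. We therefore keep short lists of the points nearest to selected horizontal lines, as in a priority search tree~\cite{ASV99}. If a query exhausts such a list, its output pays for a slower method, as in filtering search~\cite{C86}.

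These lines come in $H$ scales, so a point could belong to $\Theta(H^2)$ lists. Our main observation is that a node needs a point only at the scales between that of its own rows around the point and that of its child's rows. Rows become taller as we descend, so these ranges of scales telescope, and an update changes only $O(H)$ lists. The same monotonicity lets us locate a point in all rows along a path with $O(H)$ I/Os, without dynamic fractional cascading~\cite{MN90}. Munro and Nekrich~\cite{MN19} use a different telescoping search, based on weights, for point location.

Section~\ref{sec:small} deals with small sets. Section~\ref{sec:main} contains the main construction, and section~\ref{sec:int} adapts it to integer coordinates.

\section{Range Reporting on Small Sets}
\label{sec:small}
{\bf Conventions.}
A word holds a coordinate or $O(\log N)$ bits, the internal memory holds a sufficiently large constant number of blocks, and $N\ge B\ge2$. Logarithms are binary unless a base is given, and inside asymptotic bounds they are taken to be at least $1$. Ties between coordinates are broken lexicographically. Only absent points are inserted and only present points are deleted; in Theorem~\ref{thm:main} this can be checked by a query.

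We work in phases. A phase starts by inserting the $n$ current points into an empty structure and ends after $n/2$ further updates. Thus $N=\Theta(n)$, and it suffices to bound the total cost of $O(n)$ updates that start from the empty set. In each phase we fix an integer $s=O(n)$ with $s\ge\max(8,\log n,B^{1/12})$ and put
\[
H=\Theta(\log_s n),\qquad T=Bs^2,\qquad L=Bs^6 .
\]
The constant in $H$ is large enough for $H$ to bound the heights of all trees of degree $\Theta(s)$ used below. Observe that $H=O(s)$, $\log_B L=O(\log_B s)$, and $H\log_B s=O(\log_B n)$.

\medskip
{\bf Small Sets.}
A set $S$ is \emph{small} if $|S|=O(L)$. We need a structure for small sets with the following properties, for some $g=O(s)$ and $\mu=\Omega(1+(\log s)/B)$.
\begin{itemize}
\item[(S1)] It occupies $O(g(1+|S|/B))$ blocks.
\item[(S2)] An update takes $O(\mu)$ amortized I/Os.
\item[(S3)] A \emph{three-sided} query, $[a,+\infty)\times[c,d]$ or $(-\infty,b]\times[c,d]$, takes $O(\log_B s+K/B)$ I/Os. A general query takes $O(H\log_B s+K/B)$ I/Os.
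\item[(S4)] The $k$ points nearest to a horizontal line, on a given side of it, can be found in $O(\log n+k)$ I/Os.
\end{itemize}
The lower bound on $\mu$ means that $k=O(L)$ points can be merge-sorted in $O(k\mu)$ I/Os. We use two known results.

\begin{fact}[\cite{ASV99}]\label{fact:pst}
An external priority search tree stores $t$ points in $O(1+t/B)$ blocks, answers three-sided queries in $O(\log_B t+K/B)$ worst-case I/Os, and supports updates in $O(\log_B t)$ I/Os.
\end{fact}

\begin{fact}[{\cite{ASV99}; \cite[Theorem 2]{B16}}]\label{fact:static}
Given $t=O(B^{3/2})$ points sorted by $y$-coordinate, we can build in $O(1+t/B)$ I/Os a structure of $O(1+t/B)$ blocks that answers three-sided queries in $O(1+K/B)$ worst-case I/Os.
\end{fact}

\begin{lemma}\label{lemma:small}
Let $s=\lceil\max(8,\log n,B^{1/12})\rceil$ and $\rho=\max(8,H)$. There is a comparison-based structure for small sets with $g=O(1+\log s/\log\rho)$ and $\mu=O(\log_B s)$. Its query bounds hold in the worst case.
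\end{lemma}
\begin{proof}
A B-tree on the $y$-coordinates provides (S4). For (S3) we use, as in~\cite{ASV99}, a tree on the $x$-coordinates with degree $\Theta(\rho)$ and leaves of size $\Theta(B)$. Its height is $O(g)$. Each node stores its points in two three-sided structures, one for each direction. A three-sided query is answered at the root. For a general query we find the lowest node that covers $[a,b]$. If it is a leaf we scan it; otherwise we ask one three-sided query in each of the $O(\rho)$ children that meet $[a,b]$.

If $B\le\log^{12}n$, then $s=\Theta(\log n)$ and $\rho=\Theta(\log n/\log\log n)$, so the height is $O(1)$. We use a weight-balanced B-tree (WBB-tree)~\cite{AV03}, a B-tree on the children of each node, and Fact~\ref{fact:pst}. An update changes $O(1)$ priority search trees. A node of weight $t$ is split only after $\Omega(t)$ insertions, and its halves are rebuilt by $O(t)$ insertions. The whole set is rebuilt when half of the stored $x$-coordinates belong to deleted points.

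If $B>\log^{12}n$, then $L=O(B^{3/2})$. We keep the tree static and use Fact~\ref{fact:static}. The shape of the tree fits into $O(1)$ blocks. Updates wait in a buffer of size $B$, and a query reads the buffer and corrects its answer; at most $B$ retrieved points are discarded. When the buffer is full we rebuild the tree. Each of its $O(\log B)$ levels is sorted and built in $O(\sqrt B\log B)$ I/Os, so the total is $O(B)$, or $O(1)$ per update.
\end{proof}

\section{Two-Dimensional Range Reporting for Arbitrary $B$}
\label{sec:main}
In this section we assume any structure for small sets with parameters $g$ and $\mu$.

\medskip
{\bf Base Tree.}
Every node $v$ of the base tree has a vertical slab, and $P(v)$ is the set of points in this slab. The children of $v$, also called its \emph{columns}, partition the slab. A leaf has at most $2L$ points. The tree is a WBB-tree with branching parameter $s$ in which each leaf has weight one, so its degree is $O(s)$ and its height is at most $H$. A node stores its parent, its index among its siblings, and a B-tree on the boundaries of its columns.

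\medskip
{\bf Rows and Markers.}
The slab of $v$ is cut into \emph{rows} by horizontal lines, called the \emph{markers} of $v$. A marker lies infinitesimally below some $y$-coordinate. Markers at the same coordinate are ordered by creation time. Hence a marker never coincides with a point, a query bound, or another marker. We maintain the following invariant:
\begin{quote}
Every row has at most $5L$ points. If $v$ has a marker, every row of $v$ has at least $L$ points.
\end{quote}
Leaves have no markers. Each row is stored as a small set, together with its size. The rows and markers of $v$ form a doubly linked list, and its markers are also kept in a balanced search tree.

\begin{fact}\label{fact:nest}
Let $w$ be $v$ or a descendant of $v$. The closed interval spanned by $17$ consecutive markers of $w$ contains at least three markers of $v$.
\end{fact}
Indeed, the interval contains $16$ rows of $w$, and thus at least $16L$ points of $P(v)$. Three rows of $v$ hold at most $15L$ points.

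The markers of all nodes, and a dummy marker at $-\infty$, are stored in one B-tree. They carry integer \emph{labels} of $O(\log n)$ bits that increase from bottom to top. Such labels can be maintained with $O(\log n)$ amortized label changes and steps per insertion or deletion~\cite{BCDFZ02}.

We view the possible labels as the leaves of a complete $s$-ary tree of height $H$, which is not stored. Its nodes are called \emph{bands}. A band \emph{contains} the markers whose labels are among its leaves. A band that contains two markers contains every marker between them.

For a coordinate $y$, consider the $k$ nearest markers of $v$ on each side of $y$. Let $\lambda_k(v,y)$ be the height of the lowest band that contains all of them. If one side has fewer than $k$ markers, let $\lambda_k(v,y)=H+1$. Applying Fact~\ref{fact:nest} on both sides of $y$ gives
\begin{equation}\label{eq:mono}
\lambda_3(v,y)\le\lambda_{17}(w,y)\qquad\text{if $w$ is $v$ or a descendant of $v$.}
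\end{equation}

\medskip
{\bf Locating Rows.}
An internal node $v$ has a \emph{record} $D(v,u)$ for the root band $u$ and for every band $u$ that contains a marker of $v$. A record keeps the same address for as long as it exists. It points to $D(\parent(v),u)$, if there is such a record. It also has an array with the following data for each child $u'$ of $u$:
\begin{itemize}
\item a pointer to $D(v,u')$, if that record exists;
\item a bit that tells whether $u'$ contains at least $17$ markers of $v$;
\item an \emph{entry marker}. This is the lowest marker of $v$ in $u'$. If there is none, it is the highest marker of $v$ in an earlier child of $u$, or, failing that, the lowest marker of $v$ in $u$.
\end{itemize}
Each marker of $v$ has an array of pointers to the records $D(v,u)$ of the $H+1$ bands that contain it. For maintenance, all records are also kept in a balanced search tree.

\begin{lemma}\label{lemma:locate}
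Suppose that we know a leaf of the base tree and the marker $z$ that immediately precedes $y$ among all markers. Then we can find the row containing $y$ in every ancestor of the leaf with $O(H)$ I/Os in total.
\end{lemma}
\begin{proof}
Let $u_j$ be the band of height $j$ that contains $z$. We visit the ancestors $v$ from the bottom up and hold a pointer to $D(v,u_j)$. Initially $j=H$. At $v$, we decrease $j$ as long as $u_{j-1}$ contains at least $17$ markers of $v$. Since $u_0$ contains only one marker, $j$ stays positive.

If $v$ has no markers, it has only one row. Otherwise we take the entry marker of $u_{j-1}$. Every marker of $v$ between it and $y$ lies in $u_{j-1}$, and there are at most $16$ of these. So we reach the row of $y$ in $O(1)$ steps along the list.

We then move to $D(\parent(v),u_j)$. This record exists: either $j=H$, or $u_j$ contains $17$ markers of $v$ or of one descendant of $v$, and Fact~\ref{fact:nest} applies. As $j$ never increases, the walk takes $O(H)$ steps.
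\end{proof}

\medskip
{\bf Short Lists.}
Fix an internal node $v$. A row of $v$ is \emph{inner} to a band $u$ if $u$ contains the $17$ nearest markers of $v$ on each side of the row, counting its boundaries. The rows inner to $u$ are consecutive, and their union is the \emph{core} of $u$. We partition the core of $u$ into \emph{pieces} of two kinds:
\begin{itemize}
\item the non-empty cores of the children of $u$;
\item the single rows that are inner to $u$ but not to any child of $u$.
\end{itemize}
The lower boundary of a piece of the second kind is among the first $16$ or the last $17$ markers of $v$ in some child of $u$. Hence $O(1)$ pieces have their lower end in any one child, and there are $O(s)$ pieces in all.

For every piece $J$ and every column $w$ of $v$, the record $D(v,u)$ has an \emph{upper list}. It is specified by a threshold $\alpha$ and consists of all points of $P(w)$ that lie in $J$ strictly above $\alpha$. The list is in one of three states.
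\begin{itemize}
\item It is \emph{blocked} exactly when $J$ is the core of a child $u'$ and $u'$ contains at least two markers of $w$ above $J$. Then $\alpha$ is the upper end of $J$, so the list is empty.
\item If it is \emph{complete}, $\alpha$ is the lower end of $J$ and the list has at most $3T$ points.
\item If it is \emph{cut}, $\alpha$ is inside $J$ and the list has between $T$ and $3T$ points.
\end{itemize}
A blocked or cut list has a \emph{token}, which is an artificial point in the slab of $w$ with $y$-coordinate $\alpha$. All upper lists of the record and their tokens are stored in one small set $U^+(v,u)$ of size $O(s^2T)=O(Bs^4)$. \emph{Lower lists} are defined by exchanging up and down, and are stored in $U^-(v,u)$.

The array entry of a child $u'$ names the pieces whose lower end is in $u'$. Each piece has an array, indexed by column, with the states, thresholds, and sizes of its lists. So, given a row inner to $u$ and a column, we find these data in $O(1)$ I/Os.

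To compute an upper list, we first search the markers of $w$ to see whether it is blocked. If it is not, we apply (S4) to at most two rows of $w$ and obtain the $2T+1$ highest points of $P(w)$ below the upper end of $J$. If there are that many and all lie in $J$, we cut the list at the lowest one. Otherwise the list is complete. This takes $O(T\mu)$ I/Os, so an entire record is built in $O(Bs^4\mu)$ I/Os. Apart from the points and the pointers to other records, $D(v,u)$ depends only on the columns of $v$ and on those markers of $v$ and of its children that lie in $u$.

The next lemma limits the scales at which a point is stored.

\begin{lemma}\label{lemma:scales}
Let $p$ be a point in the column $w$ of $v$, and let $u$ be a band of height $j$. If $p$ belongs to a list of $D(v,u)$, or would belong to it when inserted, then $u$ contains the boundaries of the row of $p$ in $v$, and
\[
\lambda_{17}(v,p.y)\le j\le\max\bigl(\lambda_{17}(v,p.y),\,\lambda_3(w,p.y)\bigr).
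\]
\end{lemma}
\begin{proof}
The row of $p$ is inner to $u$. This gives the first claim and the left inequality. If the piece $J$ of $p$ is of the second kind, then $j=\lambda_{17}(v,p.y)$.

Now let $J$ be the core of a child $u'$. By symmetry we may assume that the list is an upper list. All points of $P(w)$ between $p$ and the upper end of $J$ are in the list, so there are at most $3T<L$ of them. Hence at most one marker of $w$ lies between $p$ and the upper end of $J$. The list is not blocked, so $u'$ contains at most one marker of $w$ above $J$.

Suppose that $\lambda_3(w,p.y)\le H$, since otherwise there is nothing to prove. Then the third marker of $w$ above $p$ exists, lies above $J$, and is outside $u'$. A band that contains this marker and a marker below $p$ also contains the upper end of $J$, which is in $u'$. Such a band is a proper ancestor of $u'$. Therefore $\lambda_3(w,p.y)\ge j$.
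\end{proof}

\medskip
{\bf Answering Queries.}
Let $Q=[a,b]\times[c,d]$. We find the leaves whose slabs contain $a$ and $b$, and query their small sets. We also find the markers that precede $c$ and $d$. By Lemma~\ref{lemma:locate} we obtain the rows containing $c$ and $d$ in every node on the two root-to-leaf paths. Apart from the output, all this takes $O(\log_B n)$ I/Os.

For an internal node $v$ on these paths, call a column of $v$ \emph{middle} if it lies strictly between the two leaves. Let $Q_v$ be the part of $Q$ in the middle columns, and let $K_v$ be the number of points in $Q_v$. Each remaining point of $Q$ lies in exactly one $Q_v$.

Except at the lowest common ancestor of the two leaves, the middle columns form a prefix or a suffix of the columns of $v$. Then $Q_v$ is a three-sided query on $P(v)$. Put $q_v=H\log_B s$ at the common ancestor and $q_v=\log_B s$ elsewhere. Since $\sum_v q_v=O(\log_B n)$, it suffices to answer $Q_v$ in $O(q_v+K_v/B)$ I/Os.

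If $[c,d]$ contains fewer than two markers of $v$, we query the at most two rows that it meets. Otherwise let $c'$ and $d'$ be the lowest and highest markers of $v$ in $[c,d]$. From their labels we compute the lowest band $u$ that contains both, and we reach $D(v,u)$ through the array of $c'$. Let $\pi$ be the lowest marker of $v$ in the child of $u$ that contains $d'$. Then $c'<\pi\le d'$. Moreover, $\pi$ is not in the interior of any piece, so each piece lies entirely on one side of $\pi$. We perform two steps.
\begin{enumerate}
\item We query every row of $v$ that meets $[c,d]$ and is not inner to $u$. These rows are among the $17$ lowest and the $17$ highest rows that meet $[c,d]$, because all markers of $v$ in $[c,d]$ belong to $u$.
\item We query $U^+(v,u)$ with the part of $Q_v$ between $c$ and $\pi$, and $U^-(v,u)$ with the part between $\pi$ and $d$. Both ranges are closed.
\end{enumerate}

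\begin{lemma}\label{lemma:token}
If step 2 finds no token, the two steps report every point of $Q_v$ exactly once. If it finds a token, then $K_v\ge T$.
\end{lemma}
\begin{proof}
Step 1 covers the rows that are not inner to $u$, and the lists contain only points of inner rows. So no point is reported twice. Let $p\in Q_v$ lie in a column $w$ and in a piece $J$, say below $\pi$. The interval $[c,\pi]$ contains both $p.y$ and the upper end of $J$. If $p$ is not in the upper list of $w$ and $J$, this list is blocked or cut. Its token then lies between $p.y$ and the upper end of $J$, and is found. Pieces above $\pi$ are symmetric.

Now suppose that a token of an upper list is found. Its piece $J$ lies below $\pi$, and its column $w$ is a middle column. If the list is cut, its at least $T$ points are all in $Q_v$. If it is blocked, $J$ is the core of a child $u'$ that precedes the child containing $d'$. The two markers of $w$ in $u'$ above $J$ are therefore in $[c,d]$. So $Q_v$ contains a whole row of $w$, which has at least $L\ge T$ points. Lower lists are treated in the same way, because a core above $\pi$ belongs to a child that follows the child containing $c'$.
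\end{proof}

If no token is found, the cost is $O(q_v+K_v/B)$ by (S3). The same bound holds if tokens are found, since there are $O(s^2)=O(K_v)$ of them. In that case we discard the output for $v$ and treat each middle column $w$ separately. We find the row of $c$ in the search tree of $w$ and query all rows of $w$ that meet $[c,d]$. All but two of these rows contribute at least $L$ points each. The cost is $O(s\log n+K_v/B)$. This is $O(K_v/B)$, because $s\log n\le s^2=T/B\le K_v/B$.

\medskip
{\bf Supporting Insertions and Deletions.}
To insert or delete $p$, we find the path $v_0,\ldots,v_h$ from the root to the leaf of $p$, and the marker that precedes $p.y$. We locate the rows of $p$ by Lemma~\ref{lemma:locate} and update their small sets. This takes $O(H\mu)$ I/Os after the two searches.

Next we update the lists. Let $a_i=\lambda_{17}(v_i,p.y)$ and $b_i=\lambda_3(v_i,p.y)$. Each of these values is computed from the row of $p$ in $O(1)$ I/Os. By Lemma~\ref{lemma:scales}, in the node $v_i$, $i<h$, we only need the records of heights $j\le H$ with $a_i\le j\le\max(a_i,b_{i+1})$. We reach them through the array of the lower boundary of the row. In each record we compare $p.y$ with two thresholds and update $U^+$ and $U^-$ if necessary.

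If $i<i'$, then $b_{i+1}\le a_{i'}$ by~(\ref{eq:mono}). Hence the intervals $(a_i,b_{i+1}]$ are pairwise disjoint subsets of $(0,H+1]$. The number of visited records is at most
\[
\sum_{i<h}\bigl(1+\max(0,b_{i+1}-a_i)\bigr)\le 2H+1,
\]
and the lists are updated in $O(H\mu)$ I/Os.

We recompute a list when it reaches $3T$ points, or when it is cut and drops to $T$ points. Its old points are found by a query and deleted, so the recomputation costs $O(T\mu)$ I/Os. A new list has at most $2T$ points, and exactly $2T$ if it is cut. Thus each recomputation follows at least $T$ changes to the list, and it adds $O(\mu)$ amortized I/Os per change.

\medskip
{\bf Rebalancing.}
We first bound the cost of creating or removing one marker. This causes $O(\log n)$ amortized label changes. Suppose that a marker of $v$ is created, removed, or relabeled. Only $O(H)$ bands $u$ contain its old or its new label. For each of them we create, rebuild, or remove $D(v,u)$, and we rebuild $D(\parent(v),u)$ if it exists. We also reset the upward pointers of the records $D(w,u)$ for the children $w$ of $v$, and the array of the marker. No other record is affected. Records are always rebuilt last, after all rows, nodes, and labels have been repaired. The amortized cost per created or removed marker is
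\[
O(\log n\cdot H\cdot Bs^4\mu)=O(L\mu).
\]

A row that reaches $5L$ points is cut in half. A row that drops to $L$ points and has a neighbor is united with that neighbor, and the union is cut in half if it has more than $4L$ points. The resulting rows have between $2L$ and $4L$ points. Each repair costs $O(L\mu)$ I/Os, including its $O(1)$ marker changes. It is triggered by a row that has received at least $L$ updates since its creation. A phase has $O(Hn)$ row updates, so all repairs cost $O(Hn\mu)$ I/Os.

A leaf that reaches $2L$ points is split into two equal leaves. Nodes are never merged. A phase therefore has $O(n/L)$ leaf splits. In a WBB-tree, a non-root node on level $\ell$ has $\Theta(s^\ell)$ leaves below it~\cite{AV03}, where leaves are on level $0$. Hence there are $O(n/(s^\ell L))$ splits on level $\ell$.

When a node on level $\ell$ is split, we scan its rows in order and build the rows of the two new nodes, and of the new root if there is one. A new node with fewer than $2L$ points gets a single row; otherwise its rows get between $2L$ and $4L$ points. This involves $O(s^\ell L)$ points and $O(s^\ell)$ markers. We then rebuild all $O(Hs^{\ell+1})$ records of the new nodes and their parent, at $O(Bs^4\mu)$ I/Os each. Finally we renew the column indices, the B-trees on column boundaries, and the upward pointers in the children. The split costs $O(s^\ell L\mu)$ I/Os. This is $O(n\mu)$ per level and $O(Hn\mu)$ per phase.

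\medskip
{\bf Space Usage.}
Each point lies in at most $H+1$ rows, and there are $O(1+Hn/L)$ rows. So the rows occupy $O(Hg\,n/B)$ blocks. There are $O(H^2n/L)$ records of $O(gs^4)$ blocks each, which is $O(g\,n/B)$ blocks in total. The markers, their arrays, and the search trees take no more than this. We have shown the following.

\begin{lemma}\label{lemma:reduction}
Given small sets with parameters $g$ and $\mu$, the structure occupies $O(Hg\,n/B)$ blocks and answers queries in $O(\log_B n+K/B)$ I/Os. The amortized cost of an update is $O(H\mu)$ I/Os, plus the cost of finding the leaf of the point and the marker that precedes it.
\end{lemma}

We now use the small sets of Lemma~\ref{lemma:small}. Then $H\mu=O(\log_B n)$, and both searches take $O(\log_B n)$ I/Os. We have $H=\Theta(\log_B n)$ if $B>\log^{12}n$, and $H=\Theta(\log n/\log\log n)$ otherwise. In both cases $\log\rho=\Omega(\log\log_B n)$, and so
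\[
Hg=O(H+\log n/\log\rho)=O(\log n/\log\log_B n).
\]

\begin{theorem}\label{thm:main}
For every $B\ge2$, two-dimensional orthogonal range reporting can be solved by a deterministic comparison-based data structure with $O((N/B)\log N/\log\log_B N)$ blocks of space, $O(\log_B N+K/B)$ worst-case I/Os per query, and $O(\log_B N)$ amortized I/Os per insertion or deletion.
\end{theorem}

\section{Two-Dimensional Range Reporting for Integer Coordinates}
\label{sec:int}
Apart from its two searches, an update performs $O(H)$ operations on small sets. With integer coordinates the searches also take $O(H)$ I/Os. We can then gain by increasing $s$ and buffering the updates inside the small sets.

Assume that the coordinates lie in $\{0,\ldots,W-1\}$, where $W=N^{O(1)}$. Replacing $(x,y)$ by $(xW+y,yW+x)$ makes all coordinates distinct and turns rectangles into rectangles. In this section query bounds are amortized.

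\begin{fact}[{\cite[Theorem 1]{B16}}]\label{fact:buffered}
There is a deterministic linear-space structure on $t$ pairs that keeps $O(1)$ blocks in internal memory and supports updates in $O(\log_B t/B^{1-\eps})$ amortized I/Os. Among the pairs whose first component lies in a given interval, it reports those whose second component exceeds a given value, or the $k$ pairs with the largest second components. Either query takes $O(\log_B t+K/B)$ amortized I/Os.
\end{fact}

\begin{lemma}\label{lemma:strips}
Let $S$ be a set of at most $t$ points in a slab that is divided into $2^m$ equal strips. Let $\rho\ge2$ be a power of two and let $g=\lceil m/\log\rho\rceil$. We can store $S$ in $O(g(1+|S|/B))$ blocks with the following amortized costs. A three-sided query takes $O(\log_B t+K/B)$ I/Os. A query whose $x$-range is a union of consecutive strips takes $O(\rho\log_B t+K/B)$ I/Os. The operation in (S4) takes $O(\log_B t+k)$ I/Os. An update takes $O(g\log_B t/B^{1-\eps})$ I/Os, plus $O(1)$ I/Os if the structure has no blocks in internal memory.
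\end{lemma}
\begin{proof}
Regard the strips as the leaves of a fixed tree of degree at most $\rho$ and height $g$. Let $\nu_i(p)$ be the node of depth $i$ that contains $p$; it is given by the bits of $p.x$. For each depth $i$ we store all of $S$ in two instances of Fact~\ref{fact:buffered}. The first component of $p$ is $(\nu_i(p),p.y)$, ordered lexicographically. The second component is $p.x$ in one instance and $-p.x$ in the other. One query to an instance answers a three-sided query within any node of depth $i$. So we can proceed as in Lemma~\ref{lemma:small}, with one query at the root or with at most $\rho$ queries at the children of one node. Two more instances, on the pairs $(p.y,p.y)$ and $(p.y,-p.y)$, provide (S4).

Updates wait in a common buffer of size $B$. When it is full, we load each of the $O(g)$ instances in turn and apply all $B$ updates. This takes $O(g+gB\log_B t/B^{1-\eps})$ amortized I/Os. Queries correct their answers using the buffer. For (S4) we request $k+B$ points and select $k$ after the correction.
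\end{proof}

{\bf Small Blocks.}
Suppose that $B=O(\log^2 n)$. We choose $s=\Omega(B^{1/12})$ of the form $s=2^m$, with
\[
m=\bigl\lceil\max\bigl(3,\ \log\log n,\ B^{(1-\eps)/2},\ (\log B)/12\bigr)\bigr\rceil .
\]
Then $m=O(\log^{1-\eps}n)$, and so $H=\Omega(\log^\eps n)$. Let $\rho=\Theta(H)$ be a power of two. We make three changes to the structure of section~\ref{sec:main}.

First, the small sets of an internal node use Lemma~\ref{lemma:strips}, with the columns of the node as strips. This suffices because every query to these sets is three-sided or ranges over whole columns. The parameters are
\[
g=O(m/\log\log n)=O(\sqrt B),\qquad \mu=\Theta\bigl(1+g\log_B s/B^{1-\eps}\bigr).
\]
The small set of a leaf uses Lemma~\ref{lemma:strips} with strips of width one, so its parameters are $O(Hg)$ and $O(H\mu)$. Each point lies in only one leaf, so the total bounds do not change.

Second, the base tree is the top part of the $s$-ary trie on the $x$-coordinates. Every internal node has $s$ columns of equal width, and the leaf of a point is found from its digits in $O(H)$ I/Os. Nodes are never split. Instead, a leaf that reaches $2L$ points is \emph{expanded}: it becomes an internal node with $s$ children. At most one child has more than $L$ points, and we expand this child in turn, continuing in the same way. Only then do we build the small sets of the new leaves.

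New leaves have at most $L$ points, so a phase has $O(n/L)$ such chains of expansions. A chain creates $O(sH)$ leaves and at most $H$ internal nodes. Each of these nodes has one row and no markers, so no existing record changes. A chain costs $O(HL\mu)$ I/Os, which is $O(Hn\mu)$ per phase. The $O(sHn/L)$ leaves have an overhead of $O(Hg)$ blocks each, which is $O(g\,n/B)$ in total.

Third, we store the coordinates of all markers in an $s$-ary trie. A trie node has an array indexed by digit. For a missing child, the array gives the highest marker in an earlier child or, failing that, the lowest marker below the trie node. A trie leaf points to the highest marker with its coordinate. One descent and at most one step in the sorted list of markers find the marker that precedes a point, in $O(H)$ I/Os. Each marker adds $O(sH)$ to the space and maintenance costs, which is within the earlier bounds.

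The analysis of Lemma~\ref{lemma:reduction} now applies. The space per point is $O(Hg)=O(\log n/\log\log n)$ words. Since $H=O(\log n/B^{(1-\eps)/2})$ and $g=O(\sqrt B)$, the amortized update cost is
\[
O(H\mu)=O\Bigl(H+\frac{g\log_B n}{B^{1-\eps}}\Bigr)=O\Bigl(\frac{\log_B n}{B^{1/2-\eps}}\Bigr).
\]

{\bf Large Blocks.}
If $B>\log^2n$, an ordinary range tree over Brodal's structure is enough. We apply Lemma~\ref{lemma:strips} to the whole point set, with strips of width one and $\rho=2$, and keep the buffer in internal memory. Then $g=O(\log n)=O(\sqrt B)$. The space is $O((n/B)\log n)$ blocks, and an update takes $O(\log n\log_B n/B^{1-\eps})=O(\log_B n/B^{1/2-\eps})$ amortized I/Os. Together, the two cases prove our second result.

\begin{theorem}\label{thm:int}
Let the coordinates be integers of $O(\log N)$ bits, and fix $\eps>0$. For every $B\ge2$, two-dimensional orthogonal range reporting can be solved deterministically with $O(\log_B N+K/B)$ amortized I/Os per query and $O(\log_B N/B^{1/2-\eps})$ amortized I/Os per update. The space is $O((N/B)\log N/\log\log_B N)$ blocks if $B=O(\log^2N)$, and $O((N/B)\log N)$ blocks otherwise.
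\end{theorem}

The same construction reaches the one-dimensional update cost at both ends of the range of $B$. If $B\le\log\log n$, then $g=O(1)$ and $H=O((\log n)/B)$, so the cost is $O(\log_B N/B^{1-\eps})$. If $B\ge\log^{1/\eps}n$, the bound for large blocks is $O(\log_B N/B^{1-2\eps})$. We do not know whether such a bound holds for the block sizes in between.

\end{document}
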